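\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremDG}{Theorem \cite{DG}}
\numberwithin{equation}{section}

\title{\LARGE Convergence and oscillations for growth-fragmentation equations with a nonlinear drift}
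\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study growth-fragmentation equations whose growth speed depends on a weighted total population. Gabriel proved convergence to a steady state for a linear growth rate, and conjectured that bounded solutions converge for general coefficients. We disprove this conjecture and show that, among the growth rates $x^\nu$, it holds exactly for $\nu=1$. In that case we prove convergence for every exponent of the fragmentation rate, every non-lattice kernel and every continuous nonlinearity, under a sharp condition on the weight. For each $\nu\neq1$ we construct periodic solutions by Hopf bifurcation. The same construction gives periodic solutions of the prion equation with mass action law, whose endemic equilibrium is therefore not globally stable in general.
\end{abstract}

\noindent{\bf AMS Class. No.} 35B10, 35B32, 35B40, 35Q92, 45K05, 92D25

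\section{Introduction}

Consider a population of cells or polymers, described by its density $u(t,x)\ge0$ at size $x>0$. The individuals grow, die and split, and their growth is regulated by the population as a whole:
\begin{equation}\label{eq:main}
\p_tu+f\Bigl(\int_0^\infty\psi(x)u(t,x)\,dx\Bigr)\,\p_x\bigl(\tau(x)u\bigr)+\mu u=\F u,\qquad (\tau u)(t,0)=0 .
\end{equation}
Here $\mu>0$ is a death rate, $\psi\ge0$ is a weight, and $f:[0,\infty)\to[0,\infty)$ is continuous. We take power-law coefficients and a self-similar fragmentation operator:
\begin{gather*}
\tau(x)=x^\nu,\qquad \beta(x)=x^\gamma,\qquad \gamma>\max(0,\nu-1),\qquad k:=\frac1{\gamma+1-\nu},\\
\F u=\G u-\beta u,\qquad \G u(x)=\int_{(0,1)}(\beta u)\Bigl(\frac x\zeta\Bigr)\frac{\kappa(d\zeta)}\zeta .
\end{gather*}
The kernel $\kappa$ is a finite nonnegative measure on $(0,1)$. We write $c_\theta=\int\zeta^\theta\kappa(d\zeta)$ and assume $c_1=1$, so that fragmentation conserves mass. We call $\kappa$ \emph{regular} if it is a function lying between two positive constants, and \emph{lattice} if it is carried by $\{r,r^2,\dots\}$ for some $r\in(0,1)$.

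Gabriel \cite[Theorem 1.1]{PG} proved that all solutions in a weighted $L^2$ space converge to a steady state when $\nu=1$, $\psi=x^p$, $\gamma\le2$, $\kappa$ is regular, $\{f=\mu\}$ is finite and $\limsup_\infty f<\mu$. His proof combines a self-similar change of variables with the spectral gap of \cite{CCM}. The gap has since been obtained for larger $\gamma$ and in $L^1$ spaces \cite{GS,MS}, and the method was used in this setting in \cite{PG15}, still with $\nu=1$. The last section of \cite{PG} conjectures that, for general positive coefficients and weights, every bounded solution of \eqref{eq:main} converges to a steady state. We settle this question through three examples.

By a \emph{periodic solution} we always mean a nonnegative, nonconstant, time-periodic distributional solution which is continuous in time with values in $L^1\bigl((1+x+\psi)(1+\beta)\,dx\bigr)$.

\paragraph{\bf Example 1. Linear growth rate.}
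Let $\nu=1$ and let $\kappa$ be non-lattice. Fix $0\le p_-\le1\le p_+$ and assume that
\begin{equation}\label{as:psi}
\psi\text{ is measurable},\qquad 0\le\psi(x)\le C(x^{p_-}+x^{p_+}),\qquad \psi\neq0\text{ on a set of positive measure}.
\end{equation}
We work in $\X=L^1\bigl((x^{p_-}+x^{p_+})\,dx\bigr)$. For $\psi=x^p$ one may take $\X=L^1((x+x^p)\,dx)$, which only asks that the mass and the nonlinear term be defined. Let $\U$ be the solution of $(x\,\U)'+\U=\F\U$ with unit mass (see Proposition~\ref{pr:linear}), and set
$$v_W(x):=W^{-k}v(W^{-k}x),\qquad \Psi(W):=\int\psi\,\U_W\,dx=\int\psi(W^kx)\,\U(x)\,dx .$$
The function $\Psi$ is positive and $C^1$ on $(0,\infty)$. It is nondecreasing whenever $\psi$ is, in particular for $\psi=x^p$ with $p\geq0$.

\begin{theorem}[Convergence]\label{th:conv}
Let $\nu=1$ and $\gamma>0$, let $\kappa$ be non-lattice, and let $\psi$ satisfy \eqref{as:psi}. Assume that $\Psi$ is nondecreasing. Then, for any continuous $f$, every solution of \eqref{eq:main} which is bounded in $\X$ converges in $\X$, either to $0$ or to a steady state $Q\,\U_\mu$ with $f(Q\Psi(\mu))=\mu$. If $\limsup_{I\to\infty}f(I)<\mu$, then every nonnegative $u_0\in\X$ gives rise to a global solution, and all solutions are bounded.
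\end{theorem}

Thus the restrictions of \cite{PG} on $\gamma$ and on $\{f=\mu\}$ disappear, and singular kernels and general weights are allowed. Both the data and the convergence are measured in $L^1$ rather than $L^2$. Lattice kernels have to be excluded (Remark~\ref{rk:lattice}). The condition on $\Psi$ is also necessary if the conclusion is to hold for all $\mu$ and $f$.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $\nu,\gamma,\kappa$ be as in Theorem~\ref{th:conv}, let $\psi$ satisfy \eqref{as:psi}, and suppose that $\Psi'(\mu)<0$. Then there is a smooth decreasing $f$, with $f(0)>\mu>f(\infty)>0$, for which \eqref{eq:main} has a periodic solution.
\end{theorem}

This applies for instance to $\psi(x)=e^{-x}$, and already contradicts the conjecture. One might hope to save the conjecture for increasing weights. The next example shows that this fails even for pure powers.

\paragraph{\bf Example 2. Other power laws.}
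For $\nu\ne1$ the reduction of \cite{PG} to ordinary differential equations is not available.

\begin{theorem}\label{th:nu}
Let $\nu\in\R\setminus\{1\}$, $\mu>0$ and $\psi=x^p$ with $p\ge0$. For every large enough $\gamma$ there exist a smooth regular kernel $\kappa$ and a smooth positive function $f$, tending to $0$ at infinity, such that \eqref{eq:main} has a periodic solution. If $\nu<1$, or if $p>\max(0,2-\nu)$, then $f$ can be taken decreasing.
\end{theorem}

\begin{corollary}\label{co:dicho}
Fix $\nu\in\R$, $\mu>0$ and $\psi=x^p$ with $p\geq0$. Bounded solutions of \eqref{eq:main} converge to a steady state for all $\gamma$, all regular $\kappa$ and all continuous $f$ if and only if $\nu=1$.
\end{corollary}

The kernels in Theorem~\ref{th:nu} are concentrated near one point. Oscillations also occur with the uniform kernel and a small exponent $\gamma$, that is, under all the hypotheses of \cite[Theorem 1.1]{PG} except $\nu=1$.

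\begin{theorem}\label{th:unif}
Let $\kappa\equiv2$, $\mu>0$, $0<\gamma<1$ and
\begin{equation}\label{as:unif}
\frac{\gamma(1+\gamma)}{3-\gamma}<\nu-1<\gamma ,
\end{equation}
for instance $\gamma=\frac12$ and $\nu=\frac43$. For $\psi=x^p$ with $p\ge0$ small enough, there is a smooth positive decreasing $f$, tending to $0$ at infinity, such that \eqref{eq:main} has a periodic solution.
\end{theorem}

\paragraph{\bf Example 3. The prion equation.}
In the model of \cite{Greer}, written in the form used in \cite{CL,PG}, polymers grow by consuming monomers $V(t)$ according to the mass action law:
\begin{equation}\label{eq:prion}
\dot V=\lambda-\delta V-V\int_0^\infty\tau u\,dx,\qquad
\p_tu+V\p_x(\tau u)+\mu u=\F u .
\end{equation}
For $\nu=0$, $\gamma=1$ and a uniform kernel, the endemic equilibrium is globally stable whenever it exists \cite{Engler,Pruss}. Stability for general coefficients is stated as an open problem in \cite[Section 5]{PG}. It is known that several endemic equilibria can coexist \cite{CDG}, but not for power laws with a constant death rate. The periodic solutions found in \cite[Theorem 1.5]{PG} require an additional, locally increasing, incidence function. We show that mass action alone can produce oscillations.

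\begin{theorem}\label{th:prion}
Let $\nu\ge0$, $\nu\ne1$ and $\mu>0$. For every large enough $\gamma$ there exist a smooth regular kernel with $\kappa(\zeta)=\kappa(1-\zeta)$ and constants $\lambda,\delta>0$ such that \eqref{eq:prion} has a periodic solution, with $V>0$ nonconstant.
\end{theorem}

This covers binary fragmentation with a constant polymerization rate. Oscillations caused by a cell cycle coupled to a resource are known for chemostat models with age or stage structure \cite{TK,LG}, and the mechanism in Theorems~\ref{th:nu} and~\ref{th:prion} is of that kind.

\medskip
Section~\ref{sec:tools} contains the linear theory and a bifurcation criterion. Examples 1, 2 and 3 are treated in Sections~\ref{sec:lin}, \ref{sec:osc} and~\ref{sec:prion}.

\section{Technical Tools and General Method}\label{sec:tools}

We write $\la\varphi,u\ra=\int_0^\infty\varphi u\,dx$ and $\K\varphi(x)=\int\varphi(\zeta x)\kappa(d\zeta)$, so that $\la\varphi,\F u\ra=\la\K\varphi-\varphi,\beta u\ra$.

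\subsection{Linear Growth: Attractivity of the Self-similar Profile}

Let $\nu=1$ and consider
$$\p_tv=\mathcal Lv:=-\p_x(xv)-v+\F v .$$
For integrable data with bounded support, the support stays bounded on bounded time intervals, and there $\F$ is a bounded perturbation of the transport. The Duhamel series defines a positive semigroup $S_t$ which conserves $\la x,v\ra$. It extends to a contraction semigroup on $L^1(x\,dx)$. Put $\|v\|_\theta=\la x+x^\theta,|v|\ra$.

The following result is close to known ones: see \cite{EMR,BT} for strong convergence with kernels having a density, and \cite{Bertoin} for weak convergence in the non-lattice case. We give a proof in the generality that we need.

\begin{proposition}\label{pr:linear}
Let $\gamma>0$ and let $\kappa$ be non-lattice. There is a stationary solution $\U>0$ with $\la x,\U\ra=1$, such that $\U$ and $(x\,\U)'$ belong to $L^1(x^\theta dx)$ for all $\theta\ge0$. For each $\theta\geq0$, the semigroup $S_t$ is bounded and strongly continuous for $\|\cdot\|_\theta$, and $\|S_tv-\la x,v\ra\,\U\|_\theta\to0$ whenever $\|v\|_\theta<\infty$.
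\end{proposition}

\begin{proof}
\step{First step: moments.}
We have $\mathcal L^*x^\theta=(\theta-1)x^\theta+(c_\theta-1)x^{\theta+\gamma}$. For $\theta\ge1$ let $\varpi=x+x^\theta$. For $\theta<1$ let $\varpi=x+x^\theta-x^{(1+\theta)/2}$, which lies between $\frac12(x+x^\theta)$ and $x+x^\theta$. If $\theta\neq1$, the leading term of $\mathcal L^*\varpi$ at infinity is negative. Near $0$, $\mathcal L^*\varpi$ is $O(x)$ if $\theta>1$, and is equivalent to $-(1-\theta)x^\theta$ if $\theta<1$. Hence $\mathcal L^*\varpi\le-c\varpi+Cx$ in all cases, and
\begin{equation}\label{eq:mom}
\|S_tv\|_\theta\le Ce^{-ct}\|v\|_\theta+C\|v\|_1 .
\end{equation}
This is obtained first for bounded supports, and then by density, as is strong continuity.

\step{Second step: compactness.}
Let $v\in C_c^\infty(0,\infty)$. Then $\p_tS_tv=S_t\mathcal Lv$ is bounded in $L^1(x\,dx)$, and so is $\F S_tv$ by \eqref{eq:mom}. The equation then bounds $\p_x(xS_tv)$ in $L^1(x\,dx)$. Together with the bounds on the moments of order $0$ and $2$, this makes the orbit relatively compact in $L^1(x\,dx)$. By density and contractivity, all orbits are relatively compact.

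\step{Third step: data with zero mass.}
Let $v$ be real with $\la x,v\ra=0$, and let $d$ be a limit point of its orbit. Since $\|S_tv\|_1$ is nonincreasing, we have $\|S_1d\|_1=\|d\|_1$. This forces $(S_1d_+)(S_1d_-)=0$ almost everywhere.

Put $D_\pm(\eta)=\min(1,e^{2\eta}d_\pm(e^\eta))$, and let $\mathsf m$ be the image of $\zeta\kappa(d\zeta)$ under the logarithm. A particle which splits with ratios $\zeta_1,\dots,\zeta_n$ during $[0,1]$ moves from $x$ to $e\zeta_1\cdots\zeta_nx$, whatever the splitting times, and its weight in the Duhamel series is positive. So $S_1d_\pm(e^{1+\eta})>0$ almost everywhere on $\{D_\pm*\mathsf m^{*n}>0\}$. Therefore
$$\int(D_+*\mathsf m^{*n})(D_-*\mathsf m^{*n'})\,d\eta=0\qquad\text{for all }n,n'\ge0 .$$
It follows that the continuous nonnegative function $\sigma\mapsto\int D_+(\eta+\sigma)D_-(\eta)\,d\eta$ vanishes on the group generated by the support of $\mathsf m$. This group is dense, so $\int D_+\int D_-=0$. As $d_+$ and $d_-$ have the same mass, $d=0$. Thus $\|S_tv\|_1\to0$.

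\step{Fourth step: conclusion.}
Fix a nonnegative $v\in C_c^\infty$ with unit mass, and apply the third step to $S_hv-v$. We find that any limit point $\U$ of the orbit of $v$ is stationary. Its moments are finite by \eqref{eq:mom} and Fatou's lemma, and the claim on $(x\,\U)'$ follows from $(x\,\U)'=\F\U-\U$. This equation also shows that $x^2\U e^{x^\gamma/\gamma}$ is nondecreasing. Hence $\{\U>0\}$ is a half-line, and it starts at $0$, since otherwise $\G\U$ would not vanish on its complement.

For general $v$, the function $d=v-\la x,v\ra\U$ has zero mass, and $\|S_{2t}d\|_\theta\le Ce^{-ct}\|S_td\|_\theta+C\|S_td\|_1\to0$.
\end{proof}

In particular $W\mapsto\U_W$ is $C^1$ with values in $\X$, so that $\Psi$ is $C^1$ and positive.

We next recall the change of variables of \cite[Theorem 2.1]{PG}, which is checked by differentiation. Given a continuous $V(t)\ge0$, the equation $\p_tu+V\p_x(xu)+\mu u=\F u$ is solved by
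\begin{equation}\label{eq:change}
u(t)=Q(t)\,\bigl(S_{h(t)}v_0\bigr)_{W(t)},\qquad k\dot W=W(V-W),\quad\dot Q=Q(W-\mu),\quad\dot h=W,
\end{equation}
with $h(0)=0$ and $W(0)>0$. This is the Duhamel solution for data with bounded support, and its continuous extension for data in $\X$. For $\nu=1$, a solution of \eqref{eq:main} means such a function with $V=f(\la\psi,u\ra)$. If $f$ is bounded, global solutions exist by Peano's theorem applied to $(W,Q,h)$.

\subsection{Returns to a Fixed Size: the Transfer Function}\label{ssec:transfer}

Now $\nu$ is arbitrary and $\kappa$ is regular. We allow $\beta=\beta_0x^\gamma$ with any $\beta_0>0$. Set
$$\A u=-(\tau u)'+\F u,\qquad \A^*\varphi=\tau\varphi'+\beta(\K\varphi-\varphi).$$
We describe the resolvent of $\A$ through the flux at a fixed size $x_0$. This is an analytic form of the return-time method of Bertoin and Watson \cite{BW}. We make the following assumption.

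\medskip\noindent
{\bf (H1)} There are constants $x_0,\ell,c,C>0$ and a weight $\varpi\ge1$, bounded on $(0,x_0)$ and locally Lipschitz except for a jump at $x_0$, such that almost everywhere
$$\psi+\K\varpi\le C\varpi,\qquad|\tau\varpi'|\le C(1+\beta)\varpi,\qquad \A^*\varpi-\ell\varpi\le-c(1+\beta)\varpi .$$

Let $X=L^1(\varpi\,dx)$ and $Y=L^1((1+\beta)\varpi\,dx)$. Then $\F:Y\to X$ is bounded. Let $D_0$ be the space of $u\in Y$ such that $\tau u$ is absolutely continuous on each side of $x_0$, with $(\tau u)'\in X$ and $\tau u(0^+)=0$. On $D_0$, the operator $\A$ acts pointwise away from $x_0$. Its true domain $D$ consists of the $u\in D_0$ for which $\tau u$ has no jump.

\begin{lemma}\label{lm:cut}
Assume (H1). For $\re z\ge\ell$, $g\in X$ and $j\in\C$, there is a unique $u\in D_0$ with $(z-\A)u=g$ and $\tau u(x_0^+)=j$. It satisfies
\begin{equation}\label{eq:cut}
\|u\|_Y+\sup|\tau u|\le C'(\|g\|_X+|j|),
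\end{equation}
where $C'$ depends only on $c$, $c_0$ and $\varpi(x_0^+)$. If $\ell\le z'\le\re z$, then $|u|$ is bounded by the solution with data $(z',|g|,|j|)$.
\end{lemma}

\begin{proof}
A solution satisfies $(\re z-\A)|u|\le|g|$. Multiply by $\varpi$, integrate over $(0,x_0)$ and $(x_0,R)$, drop the outgoing fluxes and let $R\to\infty$. This gives
$$c\|u\|_Y\le\|g\|_X+\varpi(x_0^+)|j|.$$
With $E_z(x',x)=\exp\bigl(-\int_{x'}^x(z+\beta)/\tau\bigr)$ we have
\begin{equation}\label{eq:duh}
\tau u(x)=jE_z(x_0,x)+\int_{x_0}^xE_z(x',x)(g+\G u)(x')\,dx'\qquad(x>x_0).
\end{equation}
For $x<x_0$ the same formula holds without the first term and with the integral starting at $0$. Since $|E_z|\le1$, we obtain \eqref{eq:cut}.

These estimates hold uniformly when $\G$ is replaced by $t\G$ with $t\in[0,1]$. For $t=0$ the problem is solved by \eqref{eq:duh}, so the method of continuity gives existence. Finally, let $\tilde u$ be the solution with data $(z',|g|,|j|)$. Then $(|u|-\tilde u)_+$ is a subsolution with zero data, and it vanishes by the first estimate.
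\end{proof}

Write the solution as $R_zg+je_z$, and define
$$\Xi_z(g)=\tau R_zg(x_0^-),\qquad\Pi(z)=\tau e_z(x_0^-).$$
These objects are analytic for $\re z>\ell$, and $\Pi'(z)=-\Xi_z(e_z)$. For real $z$, formula \eqref{eq:duh} and its analogue on $(0,x_0)$ give $e_z>0$ and $\Xi_z(e_z)>0$. Our second assumption is

\medskip\noindent
{\bf (H2)} $\Pi(\Lambda)=1$ for some $\Lambda>\ell$.

\medskip
Let $U$ be a positive multiple of $e_\Lambda$. Then $U\in D$ and $\A U=\Lambda U$. Matching the fluxes at $x_0$ shows two things. First, the range of $\Lambda-\A:D\to X$ is the kernel of $\Xi_\Lambda$, and $R_\Lambda$ is a right inverse on this kernel. Second, whenever $\Pi(z)\neq1$,
\begin{equation}\label{eq:res}
(z-\A)^{-1}g=R_zg+\frac{\Xi_z(g)}{1-\Pi(z)}\,e_z .
\end{equation}

\begin{lemma}\label{lm:res}
Assume (H1) and (H2), and let $\eta>0$. On the set $\{\re z\ge\Lambda,\ |z-\Lambda|\ge\eta\}$, the operator $z-\A:D\to X$ is invertible and $u=(z-\A)^{-1}g$ satisfies $\|u\|_Y+\sup|\tau u|\le C_\eta\|g\|_X$. For fixed $g$, $\|u\|_Y\to0$ as $|z|\to\infty$ in this set.
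\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:Pi}
\Pi(z)=\la\Theta_z,\beta e_z\ra,\qquad\Theta_z(x)=\int_{\zeta x<x_0}E_z(\zeta x,x_0)\kappa(\zeta)\,d\zeta .
\end{equation}
For each $x$, the function $z\mapsto\Theta_z(x)$ is the Laplace transform of a nonzero, nonnegative, integrable function. So $|\Theta_z|<\Theta_\Lambda$ when $\re z\ge\Lambda$ and $z\ne\Lambda$. Moreover $\Theta_z(x)\to0$ as $|z|\to\infty$ in this half-plane. Since $|e_z|\le e_\Lambda$, we get $|\Pi(z)|<1$ and $\Pi(z)\to0$. The bound now follows from \eqref{eq:res} and \eqref{eq:cut}.

For $g\in C_c^\infty(0,\infty)$ we have $u=z^{-1}\bigl(g+(z-\A)^{-1}\A g\bigr)\to0$, and such $g$ are dense in $X$.
\end{proof}

The response of $\la\psi,u\ra$ to a small variation of the growth speed is described by the \emph{transfer function}
\begin{equation}\label{eq:G}
G(s):=\bigl\la\psi,(s+\Lambda-\A)^{-1}\bigl(-(\tau U)'\bigr)\bigr\ra .
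\end{equation}
It is analytic near each $s\neq0$ with $\re s\ge0$, and it tends to $0$ at infinity in this half-plane.

\subsection{A Criterion for Periodic Solutions}

The next result is a Hopf theorem in the frequency domain, in the spirit of \cite{MC}. It needs no nonresonance condition. The parameter $\e$ lets us treat \eqref{eq:main} and \eqref{eq:prion} together.

\begin{proposition}\label{pr:hopf}
Assume (H1) and (H2). Let $\e\ge0$ and $G_\e(\omega)=G(i\omega)/(1+i\e\omega)$. Suppose that $\im G_\e$ changes sign at some $\omega_0>0$, and that $G_\e(\omega_0)=-1/K_0\ne0$. Then there are parameters $(\mu,K,\delta')$, arbitrarily close to $(\Lambda,K_0,1-K_0\la\psi,U\ra)$, for which the system
\begin{equation}\label{eq:syst}
\p_tu+V\p_x(\tau u)+\mu u=\F u,\qquad\e\dot V=1-V\bigl(\delta'+K\la\psi,u\ra\bigr)
\end{equation}
has a time-periodic solution. Here $V>0$, $u\ge0$, both are nonconstant, $u$ is continuous in time with values in $Y$, and $\tau u$ is continuous and vanishes at $x=0$.
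\end{proposition}

Resonances are handled by a topological lemma which is essentially due to Ize \cite{Ize}. We include a short proof.

\begin{lemma}\label{lm:top}
Let $S$ be a finite set of positive integers, $\Delta$ a closed disc, and $\Sigma$ a sphere centred at $0$ in $\C^S$. Let $d_m:\p\Delta\to\C\setminus\{0\}$, $m\in S$, be continuous, with winding numbers $n_m$ such that $\sum n_m/m\ne0$. Let $\Phi:\Delta\times\Sigma\to\C^S$ be continuous and equivariant for the action $(\eta_m)\mapsto(e^{im\alpha}\eta_m)$, $\alpha\in\R$. If $|\Phi-(d_m\eta_m)|<|(d_m\eta_m)|$ on $\p\Delta\times\Sigma$, then $\Phi$ has a zero.
\end{lemma}

\begin{proof}
Suppose not. After a linear homotopy on a collar, we may assume that $\Phi=(d_m\eta_m)$ on $\p\Delta\times\Sigma$. Extend $\Phi$ to $\eta\ne0$ by radial projection, and substitute $\eta_m=\xi_m^m$ with $|\xi|=1$. Then $\Phi$ becomes a nowhere vanishing section of $\bigoplus\mathcal O(m)$ over $\Delta\times\mathbb{CP}^{n-1}$, where $n=\#S$.

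Glue a second disc to $\Delta$, and let $L_m$ be the line bundle on $S^2$ with clutching function $d_m$. Our section, together with the section $(\xi_m^m)$ over the second disc, gives a nowhere vanishing section of $\bigoplus L_m\otimes\mathcal O(m)$ over $S^2\times\mathbb{CP}^{n-1}$. Let $\mathsf a$ and $\mathsf h$ be suitably oriented generators of the cohomology of the two factors, so that $\mathsf a^2=\mathsf h^n=0$. The top Chern class of this bundle is
$$\prod_{m\in S}(n_m\mathsf a+m\mathsf h)=\Bigl(\prod_{m\in S} m\Bigr)\Bigl(\sum_{m\in S}\frac{n_m}m\Bigr)\mathsf a\,\mathsf h^{n-1}\ne0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:hopf}]
We write $V=1/\theta$ with $\theta=1+\vartheta$, and use the new time $\sigma$ given by $d\sigma=\omega V\,dt$. We look for $2\pi$-periodic solutions of
\begin{equation}\label{eq:sigma}
\omega\p_\sigma u+\p_x(\tau u)=\theta(\F-\mu)u,\qquad\e\omega\,\p_\sigma(1/\theta)=\theta-\delta'-K\la\psi,u\ra .
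\end{equation}
For a Banach space $B$, let $\mathbb A(B)$ be the space of periodic $B$-valued functions with absolutely summable Fourier coefficients. We take $\vartheta\in\mathbb A(\R)$ small and of mean zero, and $\omega$ in a compact subset of $(0,\infty)$.

\step{First step: the response to a given $\vartheta$.}
With $u=U+w$ and $\mu=\Lambda+\mu_1$, the first equation of \eqref{eq:sigma} reads
$$(\omega\p_\sigma+\Lambda-\A)w=g-\mu_1U,\qquad g=\vartheta(\F-\Lambda)(U+w)-\mu_1\vartheta U-\mu_1(1+\vartheta)w .$$
It is satisfied if the Fourier coefficients obey
$$\mu_1=\frac{\Xi_\Lambda(g_0)}{\Xi_\Lambda(U)},\qquad w_0=R_\Lambda(g_0-\mu_1U),\qquad w_m=(\Lambda+im\omega-\A)^{-1}g_m\quad(m\ne0).$$
By Lemma~\ref{lm:res}, the right-hand sides are bounded linear functions of $g\in\mathbb A(X)$ with values in $\R\times\mathbb A(Y)$, uniformly in $\omega$. They are strongly continuous in $\omega$ by dominated convergence. Also, $g$ equals $\vartheta(\tau U)'$ plus bounded multilinear terms of degree at least two in $(\vartheta,w,\mu_1)$.

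The contraction principle therefore gives a small real solution $(\mu_1,w)$. It is continuous in $(\vartheta,\omega)$, Lipschitz in $\vartheta$, and equivariant under time shifts. For $m\ne0$ we have
$$\la\psi,u\ra_m=-G(im\omega)\vartheta_m+N_m(\vartheta,\omega).$$
Here $N$ takes values in $\mathbb A(\R)$, vanishes at $\vartheta=0$, and has Lipschitz constant $O(\varrho)$ on the ball $\|\vartheta\|\le\varrho$.

\step{Second step: positivity.}
We have $\sum_m\sup|\tau w_m|=O(\|\vartheta\|)$. Hence $\tau u$ is continuous, vanishes at $x=0$, and is positive at $x=x_0$ for all $\sigma$. The chain rule along characteristics gives
$$\omega\p_\sigma u_-+\p_x(\tau u_-)\le\theta(\F-\mu)u_- .$$
Multiply by $\varpi$ and integrate over $x$ and over one period. No term arises at $x_0$, because $u_-$ vanishes there. By (H1),
$$0\le\bigl(-c+O(\|\vartheta\|)\bigr)\int_0^{2\pi}\|u_-\|_Y\,d\sigma ,$$
so $u\ge0$.

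\step{Third step: the feedback.}
We define $\delta'$ so that the second equation of \eqref{eq:sigma} holds in the mean. Since $1/\theta=1-\vartheta+\vartheta^2/\theta$, its other Fourier modes are
\begin{equation}\label{eq:modes}
d_m(K,\omega)\,\vartheta_m=\frac{KN_m+i\e m\omega\,(\vartheta^2/\theta)_m}{1+i\e m\omega},\qquad d_m(K,\omega):=1+KG_\e(m\omega).
\end{equation}
The right-hand side has the same continuity and Lipschitz properties as $N$.

The set $S=\{m\ge1:d_m(K_0,\omega_0)=0\}$ is finite, because $G_\e\to0$. The function $\im G_\e$ is analytic and not identically zero on $(0,\infty)$. So, for $m\in S$, the point $(K_0,\omega_0)$ is an isolated zero of $d_m$. Use $1/K+\re G_\e(m\omega)$ and $\omega$ as local coordinates. One sees that the winding number $n_m$ is $\pm1$ if $\im G_\e$ changes sign at $m\omega_0$, and $0$ otherwise. We replace $\omega_0$ by $m\omega_0$, where $m$ is the largest element of $S$ with $n_m\neq0$. After this replacement, $n_1=\pm1$ and all other $n_m$ vanish.

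Let $\Delta$ be a small disc around $(K_0,\omega_0)$. On $\Delta$, the $|d_m|$ with $m\notin\pm S$ are bounded below uniformly in $m$. By contraction, the corresponding equations \eqref{eq:modes} determine those $\vartheta_m$ as continuous equivariant functions of $(K,\omega)$ and $\eta=(\vartheta_m)_{m\in S}$, of size $O(|\eta|^2)$. The remaining equations have the form $\Phi(K,\omega,\eta)=0$, with $\Phi_m=d_m\eta_m+O(|\eta|^2)$. By Lemma~\ref{lm:top}, they have a solution on every sufficiently small sphere.

For this solution $\vartheta\ne0$, so $V$ is nonconstant. Then $u$ is nonconstant too, since otherwise the second equation of \eqref{eq:syst} would force the periodic function $V$ to be constant. Returning to the time $t$ ends the proof.
\end{proof}

\begin{remark}\label{rk:scale}
For $\e=0$, the solution satisfies \eqref{eq:main} with $f(I)=1/(\delta'+KI)$ on the compact range of $\la\psi,u\ra$. This function extends to a smooth positive function on $[0,\infty)$ tending to $0$ at infinity. If $G(i\omega_0)<0$, then $K>0$ and the extension can be chosen decreasing. When $\psi$ is a power, rescaling $t$, $x$, $u$ and $V$ brings $\beta_0$ to $1$ and $\mu$ to any prescribed positive value, both in \eqref{eq:main} and in \eqref{eq:prion}.
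\end{remark}

\section{Linear Growth Rate: Convergence and its Limits}\label{sec:lin}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $u_0\ne0$. We use \eqref{eq:change} with $W(0)=1$ and $\la x,v_0\ra=1$. Set $I=\la\psi,u\ra$, $V=f(I)$ and $M=\la x,u\ra=QW^k$. Then
\begin{equation}\label{eq:mass}
\dot M=(f(I)-\mu)M .
\end{equation}
Since $k\frac d{dt}W^{-1}\le1$, we have $h(t)\to\infty$. Thus $S_{h(t)}v_0\to\U$ in $\X$ by Proposition~\ref{pr:linear}.

Assume either that $u$ is bounded or that $\limsup_\infty f<\mu$. In both cases $V$ is bounded, hence so is $W$. Consequently
\begin{equation}\label{eq:I}
\|u\|_\X\le CQ,\qquad I=Q\bigl(\Psi(W)+o(1)\bigr).
\end{equation}

\step{First step: $Q$ is bounded.}
If $u$ is bounded, then $Q=MW^{-k}$ is bounded at the times when $W\ge\mu$, and $Q$ decreases at all other times.

In the other case choose $\limsup_\infty f<\mu_2<\mu_1<\mu$. By \eqref{eq:I} there is $Q_*$ such that, at large times, $Q\ge Q_*$ and $W\ge\mu_1$ imply $V\le\mu_2$, and hence $k\dot W\le-\mu_1(\mu_1-\mu_2)$. So, on any late interval where $Q\ge Q_*$, the function $W$ falls below $\mu_1$ within a bounded time and stays there. From then on $Q$ decreases. Thus $Q$ and $u$ are bounded.

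\step{Second step: either $u\to0$ or $\inf W>0$.}
Suppose that $\inf W=0$, and let $t_n$ be the first time at which $W=1/n$. As $k\frac d{dt}W^{-1}\le1$, we have $W\le\mu/2$ on intervals ending at $t_n$ whose lengths tend to infinity. Hence $Q(t_n)\to0$ and $I(t_n)\to0$. Also $V(t_n)\le W(t_n)$, so $f(0)=0$. For small $q$ the region $\{W\le\mu/2,\ Q\le q\}$ is then forward invariant. The solution enters it, and $Q\to0$.

From now on we assume that $u\not\to0$. Then $W$ stays in a compact interval of $(0,\infty)$, which we take to contain $\mu$.

\step{Third step: a Lyapunov function.}
Let $Z=Q\Psi(W)$. At large times $Z$, $I$ and $M$ are comparable, and $I=Z(1+o(1))$. Put
$$A=W-\mu,\qquad B=\mu-f(Z),\qquad P=\frac{W\Psi'(W)}{k\Psi(W)}\ge0 .$$
Up to terms tending to $0$ as $t\to\infty$, we have
\begin{equation}\label{eq:limit}
k\dot W=-W(A+B),\qquad\dot Z=Z\bigl(A-P(A+B)\bigr).
\end{equation}
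By Ascoli's theorem, any sequence of translates $(W,Z)(t_n+\cdot)$ with $t_n\to\infty$ has a subsequence converging locally uniformly to a solution of \eqref{eq:limit}. We call these solutions \emph{limit trajectories}. On each of them, either $Z\equiv0$ or $Z>0$.

We modify the functional of \cite{PG} by allowing a variable coefficient. Let $L=L_1(W)+L_2(Z)$, where
$$L_1(W)=k\int_\mu^W(1+P(w))(w-\mu)\frac{dw}w\ge0,\qquad L_2(Z)=\int_1^Z(\mu-f(z))\frac{dz}z .$$
Along \eqref{eq:limit} we have $\dot L_1=-(1+P)A(A+B)$. If $Z>0$, then
\begin{equation}\label{eq:Ldot}
\dot L=-A^2-P(A+B)^2 .
\end{equation}
If $L$ is constant on an interval, then $A=0$ there, hence $\dot W=0$ and $B=0$. In that case the value of $L$ is a critical value of $L_2$. By Sard's theorem for $C^1$ functions of one variable, the noncritical values are dense.

\step{Fourth step: $W\to\mu$.}
We use a standard barrier argument (compare \cite{Benaim}).

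\smallskip\noindent
$(*)$ \emph{Let $\Gamma(W,Z)$ be continuous on a compact set containing the solution. Suppose that every limit trajectory with $\Gamma=c$ at time $0$ satisfies $\Gamma<c$ at small positive times. Then $c\notin(\liminf\Gamma,\limsup\Gamma)$, the limits being taken along the solution.}

\smallskip\noindent
Indeed, otherwise there are $c'>c$ and intervals $[s_n,t_n]$, with $s_n\to\infty$, on which $\Gamma$ goes from $c$ to $c'$ while staying above $c$. Their lengths are bounded below, by uniform continuity. Translating by $s_n$ gives a limit trajectory which contradicts the assumption.

If $\inf Z>0$, then $(*)$ applies to $L$ and to every noncritical value. So $L$ converges, it is constant on limit trajectories, and $W\to\mu$.

There remains the case $\liminf Z=0<\limsup Z$. Here $f(0)=\mu$. Indeed, by \eqref{eq:mass}, $f(0)<\mu$ would give $M\to0$, and $f(0)>\mu$ would give $\liminf M>0$. For small $\delta>0$ set
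$$L^\delta=L_1(W)+L_2(\max(Z,\delta)),\qquad\eta_\delta=\max\Bigl\{L_1(W):|W-\mu|\le\max_{[0,\delta]}|f-\mu|\Bigr\} .$$
Then $\eta_\delta\to0$ as $\delta\to0$. We claim that $(*)$ applies to $L^\delta$ and to every noncritical value $c$ outside $J_\delta=[L_2(\delta),L_2(\delta)+\eta_\delta]$.

If the limit trajectory starts with $Z>\delta$, this follows from the third step. Otherwise $L_1>\eta_\delta$ near time $0$. Then $A\neq0$, so $\dot L<0$ where $Z>\delta$. Where $Z\le\delta$ we have $|A|>|B|$, so $\dot L_1<0$. The claim follows.

There is a limit trajectory with $Z\equiv0$, and on it $W\to\mu$. Therefore $L_2(\delta)$ is a limit value of $L^\delta$. By the claim, all limit values of $L^\delta$ lie in $J_\delta$. Now let $\delta\to0$. We find that $L$ is constant on each limit trajectory with $Z>0$, and that $L_1=0$ on each one with $Z\equiv0$. Again $W\to\mu$.

\step{Fifth step: the mass converges.}
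We now have $I=M(b+o(1))$ with $b=\mu^{-k}\Psi(\mu)$. Suppose that $\liminf M<\limsup M$. There is a value $m$ strictly between them such that $f-\mu$ is nonnegative, or nonpositive, on a whole neighbourhood of $bm$. (Take a point where $f\ne\mu$ if there is one, and any point otherwise.) By \eqref{eq:mass}, at large times $M$ can cross a neighbourhood of $m$ in only one direction. This is a contradiction.

So $M$ converges, hence $Q\to Q_\infty>0$, and \eqref{eq:mass} gives $f(Q_\infty\Psi(\mu))=\mu$. Finally $u\to Q_\infty\U_\mu$ by \eqref{eq:change} and the strong continuity of dilations in $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Take $v_0=\U$ in \eqref{eq:change}. Then $u=Q\,\U_W$ solves \eqref{eq:main} whenever $(W,Q)$ solves the $C^1$ planar system
$$k\dot W=W\bigl(f(Q\Psi(W))-W\bigr),\qquad\dot Q=Q(W-\mu).$$
Choose $f$ smooth and strictly decreasing, with $f(1)=\mu$ and $f(\infty)>0$. The only positive equilibrium is $(\mu,1/\Psi(\mu))$. Its Jacobian has determinant $-\mu f'(1)/k>0$ and trace $f'(1)P(\mu)-\mu/k$. Since $P(\mu)<0$, the equilibrium is a source when $|f'(1)|$ is large.

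Orbits are bounded by the first step above, which did not use the monotonicity of $\Psi$. They stay away from $W=0$ because $f\geq f(\infty)>0$. They stay away from $Q=0$ by \eqref{eq:mass}, because $f(0)>\mu$. By the Poincar\'e--Bendixson theorem, every positive orbit other than the equilibrium tends to a periodic orbit.
\end{proof}

\begin{remark}\label{rk:lattice}
Lattice kernels keep the oscillations known for the linear mitosis equation \cite{BDG}. Suppose that $\kappa$ is carried by the powers of $r$, and let $\omega=2\pi/|\ln r|$. Then
$$\frac{\la x^{1+i\omega},u(t)\ra}{\la x,u(t)\ra}=\frac{\la x^{1+i\omega},u_0\ra}{\la x,u_0\ra}\exp\Bigl(i\omega\int_0^tV\Bigr).$$
Convergence to a nonzero limit would force $V\to\mu$, and is therefore impossible if $\la x^{1+i\omega},u_0\ra\ne0$. If also $f(0)>\mu$, such a solution does not converge at all.
\end{remark}

\section{Other Power Laws: Persistent Oscillations}\label{sec:osc}

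By Proposition~\ref{pr:hopf} and Remark~\ref{rk:scale}, it suffices to show that the curve $\omega\mapsto G(i\omega)$ crosses the real axis away from $0$. A crossing on the negative half-axis gives a decreasing $f$.

\subsection{Steep Fragmentation Rates}

Fix $\nu\ne1$ and $\psi=x^p$. We let $\gamma\to\infty$, that is, $k\to0$. It is convenient to take $\beta=x^\gamma/k$, so that
$$\beta\,dx=\tau\,d\xi,\qquad\xi:=x^{1/k}.$$
Fix $r\in(0,1)$, $\rho>0$, and a smooth, even, compactly supported probability density $\chi$ of variance $1$. For small $k$ set
\begin{equation}\label{eq:kernel}
\kappa(\zeta)=\frac{1-k^2}{r\sqrt{2\rho k}}\,\chi\Bigl(\frac{\zeta-r}{\sqrt{2\rho k}}\Bigr)+2k^2 .
\end{equation}
This kernel is smooth and regular, satisfies $c_1=1$, and is symmetric if $r=\frac12$. For small $k$, its first term is supported in $(r/2,r^{3/4})$.

In the limit, individuals are born at size $r$ and split at size $1$. The travel time from $1$ to $x$, and the length of a cycle, are
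$$y(x)=\frac{x^{1-\nu}-1}{1-\nu},\qquad T=-y(r)>0 .$$
Fix an integer $n\geq1$ and define
\begin{gather*}
\Lambda_*=\frac{|\ln r|}T,\qquad\omega_*=\frac{2\pi n}T,\qquad z_*=\Lambda_*+i\omega_*,\qquad\I_p(z)=\int_r^1x^{p-\nu}e^{-zy(x)}\,dx,\\
g_*=\frac{\Lambda_*\I_p(\Lambda_*)}{\omega_*}>0,\qquad J=(1-\nu)z_*\I_p(z_*),\qquad\rho'=\frac{\rho\,r^{-2\nu}\omega_*^2}T>0 .
\end{gather*}
Note that $e^{-\Lambda_*T}=e^{-z_*T}=r$, and that $g_*$ and $J$ do not depend on $\rho$.

\begin{proposition}\label{pr:circle}
For small $k$, assumptions (H1) and (H2) hold. With a suitable normalization of $U$ and a suitable $t_0\in\R$, we have $\la x^p,U\ra\to\I_p(\Lambda_*)$ and, locally uniformly in $t\in\R$,
\begin{equation}\label{eq:circle}
G\bigl(i\omega_*+ik(t_0+t)\bigr)\xrightarrow[k\to0]{}\mathcal C(t):=-ig_*-\frac J{\rho'+it}.
\end{equation}
\end{proposition}

\begin{proof}
All constants below are independent of $k$.

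\step{First step: the weight.}
Take $x_0=\sqrt r$, $\ell=\Lambda_*/2$, and
$$\varpi=1\ \text{ on }(0,x_0),\qquad\varpi=\frac8r\max(1,\xi^{1/4})\ \text{ on }(x_0,\infty).$$
On $(0,x_0)$ we have $\A^*\varpi=(c_0-1)\beta$, and $\beta\to0$ uniformly. On $(x_0,\infty)$ we have $0\le\tau\varpi'\le\beta\varpi/4$. To bound $\K\varpi(x)$ for $x>x_0$, we split it into three parts.
\begin{itemize}
\item The constant term of $\kappa$ contributes at most $2k^2\varpi(x)$.
\item The part of the first term where $\zeta x<x_0$ contributes at most $1/r\le\varpi(x)/8$.
\item On the rest we have $x>r^{-1/4}$ and $\zeta<r^{3/4}$, so $\varpi(\zeta x)\le r^{1/(16k)}\varpi(x)$.
\end{itemize}
Hence $\K\varpi\le\varpi/4$ on $(x_0,\infty)$ for small $k$. Thus (H1) holds, with $c$ independent of $k$. The constant in \eqref{eq:cut} and the norm of $\F:Y\to X$ are also bounded independently of $k$.

\step{Second step: the layer near $x=1$.}
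Call a family $u=u_k$ \emph{bounded} if $\|u\|_Y+\sup|\tau u|\le C$. For such a family, $\beta u\,dx=\tau u\,d\xi$, where $\tau u$ is bounded and $\int|\tau u|\xi^{1/4}d\xi\le C$. This gives the following rule. If $\tau u(\xi^k)\to j(\xi)$ and $\varphi_k(\xi^k)\to\varphi(\xi)$ pointwise, with $|\varphi_k(\xi^k)|\le C(1+|\ln\xi|)$, then
\begin{equation}\label{eq:rule}
\la\varphi_k,\beta u\ra\to\int_0^\infty\varphi j\,d\xi .
\end{equation}
Moreover
\begin{equation}\label{eq:small}
\int_{x_0}^\infty|\G u|\le Ck^2+C\int_{r^{-1/4}}^\infty\beta|u|\to0,\qquad\int_2^\infty x^p|u|=o(k).
\end{equation}

Let $z=z_k$ converge, with $\re z\geq\ell$, and put $\tilde e_z=e^{-zy(x_0)}e_z$. By \eqref{eq:duh} and \eqref{eq:small}, $\tau\tilde e_z(\xi^k)\to e^{-\xi}$. For fixed $z$, the function $\Theta_z$ of \eqref{eq:Pi} is bounded, and $\Theta_z(\xi^k)\to r^{-1}e^{-z(y(x_0)+T)}$. By \eqref{eq:rule}, $\Pi(z)\to r^{-1}e^{-zT}$. Therefore (H2) holds for small $k$, with $\Lambda\to\Lambda_*$. We normalize $U=\tilde e_\Lambda$.

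Let $t_k\to t$, $s=i\omega_*+ikt_k$ and $z=\Lambda+s$. Since $-(\tau U)'=\Lambda U-\F U$, we have
\begin{equation}\label{eq:Gsplit}
G(s)=\frac\Lambda s\la x^p,U\ra+\la x^p,w\ra,\qquad w:=(z-\A)^{-1}(-\F U).
\end{equation}
Write $w=w^0+b\,\tilde e_z$, where $w^0=R_z(-\F U)$ and $b=b_k\in\C$. The family $w^0$ is bounded. Its source is $\beta U-\G U$, so \eqref{eq:duh} and \eqref{eq:small} give
$$\tau w^0(\xi^k)\to\int_0^\xi e^{-(\xi-\xi')}e^{-\xi'}d\xi'=\xi e^{-\xi}.$$
It remains to find the limit of $b$.

\step{Third step: a test function.}
Suppose that $\varphi$ and $\tau\varphi'$ are bounded, and that $\varphi$ is locally Lipschitz and vanishes for $x\ge3$. Integration by parts gives
\begin{equation}\label{eq:test}
\la z\varphi-\tau\varphi',w\ra=\la\K\varphi-\varphi,\beta(w-U)\ra,\qquad\la\Lambda\varphi-\tau\varphi',U\ra=\la\K\varphi-\varphi,\beta U\ra .
\end{equation}
Let $\chi_0$ be a smooth cutoff, equal to $1$ on $(0,2]$ and to $0$ on $[3,\infty)$. Take $\varphi=\varphi_z:=e^{zy}\chi_0$ in the first identity and $\varphi=\varphi_\Lambda$ in the second. Put $\Delta_z=\varphi_z-\K\varphi_z$. The left-hand sides only involve $x\in[2,3]$, so \eqref{eq:small} yields
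\begin{equation}\label{eq:solv}
\la\Delta_z,\beta(w-U)\ra=o(k)(1+|b|),\qquad\la\Delta_\Lambda,\beta U\ra=o(k).
\end{equation}

Since $y(\zeta x)-y(x)=x^{1-\nu}y(\zeta)$, for $x\le2$ we have
$$\Delta_z(x)=e^{zy(x)}\bigl(1-\hat\kappa(zx^{1-\nu})\bigr),\qquad\hat\kappa(\eta):=\int_0^1e^{\eta y(\zeta)}\kappa(\zeta)\,d\zeta .$$
A Taylor expansion at $\zeta=r$ gives, locally uniformly in $\re\eta>0$,
$$\hat\kappa(\eta)=r^{-1}e^{-\eta T}\bigl(1+k\mathcal P(\eta)\bigr)+O(k^2),\qquad\mathcal P(\eta)=\rho\bigl(r^{-2\nu}\eta^2-\nu r^{-\nu-1}\eta\bigr).$$
Suppose that $z'\to z_\infty\in\{\Lambda_*,z_*\}$, and let $\epsilon_k=k+|z'-z_\infty|$. Then, for fixed $\xi$,
\begin{equation}\label{eq:Delta}
\Delta_{z'}(\xi^k)=T(z'-z_\infty)+k\bigl(T(1-\nu)z_\infty\ln\xi-\mathcal P(z_\infty)\bigr)+o(\epsilon_k).
\end{equation}
We also have $|\Delta_{z'}(\xi^k)|\le C\epsilon_k(1+|\ln\xi|)$ for all $\xi$. For $x\in[\frac12,2]$ this comes from the expansion of $\hat\kappa$. For other $x$ it holds because $\Delta_{z'}$ is bounded and $k|\ln\xi|\ge\ln2$. So \eqref{eq:rule} applies to $\Delta_{z'}/\epsilon_k$.

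\step{Fourth step: the limit of $b$.}
Let $\mathsf e=\int_0^\infty e^{-\xi}\ln\xi\,d\xi$. The second relation in \eqref{eq:solv} and \eqref{eq:Delta} give
$$T(\Lambda-\Lambda_*)=k\bigl(\mathcal P(\Lambda_*)-T(1-\nu)\Lambda_*\mathsf e\bigr)+o\bigl(k+|\Lambda-\Lambda_*|\bigr).$$
In particular $\Lambda-\Lambda_*=O(k)$. Hence $\Delta_z(\xi^k)/k$ converges to a function $d(\xi)$ of the form $\text{constant}+T(1-\nu)z_*\ln\xi$. Its mean is
$$\int_0^\infty d(\xi)e^{-\xi}d\xi=iTt+iT(1-\nu)\omega_*\mathsf e+\mathcal P(\Lambda_*)-\mathcal P(z_*)=T\bigl(\rho'+i(t-t_0)\bigr),$$
for a real number $t_0$ independent of $t$. Here we used $\re(\mathcal P(\Lambda_*)-\mathcal P(z_*))=\rho r^{-2\nu}\omega_*^2$.

Next, $\tau(w^0-U)(\xi^k)\to(\xi-1)e^{-\xi}$, and
$$\int_0^\infty(\xi-1)e^{-\xi}d\xi=0,\qquad\int_0^\infty(\xi-1)e^{-\xi}\ln\xi\,d\xi=1 .$$
The first relation in \eqref{eq:solv} therefore becomes
$$bT\bigl(\rho'+i(t-t_0)\bigr)+T(1-\nu)z_*=o(1)(1+|b|).$$
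Thus $b\to b_\infty:=-(1-\nu)z_*/(\rho'+i(t-t_0))$.

\step{Fifth step: the moments.}
In \eqref{eq:test} now take
$$\varphi(x)=\int_x^\infty e^{z(y(x)-y(x'))}\,x'^{\,p-\nu}\chi_0(x')\,dx' .$$
This function is bounded and satisfies $z\varphi-\tau\varphi'=x^p\chi_0$. As $k\to0$,
$$(\K\varphi-\varphi)(\xi^k)\to\lim\bigl(r^{-1}\varphi(r)-\varphi(1)\bigr)=\I_p(z_*),$$
because $e^{-z_*T}=r$. Since $\tau(w-U)(\xi^k)\to(b_\infty+\xi-1)e^{-\xi}$, we deduce from \eqref{eq:rule} and \eqref{eq:small} that $\la x^p,w\ra\to b_\infty\I_p(z_*)$. The same argument with $\Lambda$ in place of $z$ gives $\la x^p,U\ra\to\I_p(\Lambda_*)$.

Inserting these limits in \eqref{eq:Gsplit} and shifting $t$ by $t_0$ proves \eqref{eq:circle}. The convergence is locally uniform because the sequence $t_k\to t$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nu}]
If $J\ne0$, the curve $\mathcal C$ is a circle with the point $-ig_*$ removed. A real point $-a$ lies inside this circle if and only if $\re\bigl(J/(a-ig_*)\bigr)>\rho'$. Suppose that $a\ne0$ satisfies
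\begin{equation}\label{eq:inside}
a\re J-g_*\im J>0 .
\end{equation}
Then $-a$ lies inside the circle for small $\rho$. So $\mathcal C$ crosses the real axis transversally at a point which has the sign of $-a$ and modulus larger than $|a|$.

By \eqref{eq:circle}, for small $k$ there is then an interval on which $\re G(i\omega)$ has the sign of $-a$, and at whose ends $\im G(i\omega)$ has opposite signs. By analyticity, $\im G(i\omega)$ changes sign at some point of this interval. Proposition~\ref{pr:hopf} applies with $\e=0$, and $f$ can be taken decreasing if $a>0$.

Condition \eqref{eq:inside} can be met with $a>0$ if $\re J>0$ or $\im J<0$. It can be met with $a<0$ if $\re J<0$. We now choose $r$ and $n$.

\smallskip\noindent\emph{Case $\nu>1$.}
Integration by parts gives $z_*\I_q(z_*)=r^{q-1}-1+q\,\I_{q+\nu-1}(z_*)$ for every real $q$. Using this repeatedly, for fixed $r$ and $n\to\infty$ we get
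\begin{equation}\label{eq:J}
J=(1-\nu)\Bigl(r^{p-1}-1+\frac{p\,(r^{p+\nu-2}-1)}{z_*}\Bigr)+O(n^{-2}).
\end{equation}
If $p>\max(0,2-\nu)$, then $\im J<0$ for large $n$. Otherwise $p<1$, and $\re J<0$ for large $n$.

\smallskip\noindent\emph{Case $\nu<1$.}
Take $n=1$ and let $r\to0$. Then $T\to1/(1-\nu)$, $\Lambda_*\to\infty$, $z_*/\Lambda_*\to1$ and $r^{1-\nu}\Lambda_*\to0$. Put $q=p/(1-\nu)$ and substitute $\sigma=\Lambda_*(y(x)+T)$. By dominated convergence,
$$r\Lambda_*^{q+1}\I_p(z_*)=\int_0^{\Lambda_*T}\bigl(r^{1-\nu}\Lambda_*+(1-\nu)\sigma\bigr)^qe^{-\sigma z_*/\Lambda_*}d\sigma\to(1-\nu)^q\int_0^\infty\sigma^qe^{-\sigma}d\sigma>0 .$$
Hence $\re J>0$ for small $r$.
\end{proof}

Corollary~\ref{co:dicho} follows from Theorems~\ref{th:conv} and~\ref{th:nu}.

\subsection{The Uniform Kernel}

Here $\kappa\equiv2$, $\beta=x^\gamma$ and $\alpha:=\nu-1\in(0,\gamma)$, with $\gamma<1$. We use the following special case of Theorem~1 and Lemma~1 of \cite{DG}.

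\begin{theoremDG}
Let $\kappa\equiv2$, $1<\nu<2$ and $\gamma>\nu-1$. There exist $\Lambda>0$ and positive functions $U$ and $\phi$ such that $\A U=\Lambda U$, $\tau U(0)=0$ and $\A^*\phi=\Lambda\phi$. Moreover $U\in L^1$, $x^\theta\tau U\in W^{1,1}(0,\infty)$ for all $\theta\ge0$, $\phi$ is locally Lipschitz on $(0,\infty)$, and $\phi\le C(1+x^N)$ for some $N$.
\end{theoremDG}

\begin{proof}[Proof of Theorem~\ref{th:unif}]
\step{First step: assumptions (H1) and (H2).}
We may take $N\ge3$. Let $\varpi_0=1+x^N$. Since $\gamma>\alpha>0$ and $c_N<1$, we have $(\A^*-\Lambda)\varpi_0\le-c(1+\beta)\varpi_0$ outside some compact interval $[x_1,x_2]\subset(0,\infty)$. Let $x_0=x_1/2$. Away from $x_0$,
$$(\A^*-\Lambda)\bigl(\phi\mathbf 1_{x>x_0}\bigr)=-\mathbf 1_{x>x_0}\,\frac{2\beta(x)}x\int_0^{x_0}\phi .$$
This is nonpositive everywhere, and bounded away from $0$ on $[x_1,x_2]$.

For a large constant $C_1$, the weight $\varpi=\varpi_0+C_1\phi\mathbf 1_{x>x_0}$ is comparable to $\varpi_0$ and satisfies (H1) with $\ell=\Lambda$. After reducing $c$, it satisfies (H1) with some $\ell<\Lambda$. As $U\in D$, the uniqueness in Lemma~\ref{lm:cut} shows that $U$ is a multiple of $e_\Lambda$. So (H2) holds.

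In the next three steps we take $\psi=1$, and we write $M_\theta=\la x^\theta,U\ra$.

\step{Second step: low frequencies.}
The dilation $U^V(x)=U(V^{-k}x)$ satisfies $-V(\tau U^V)'+\F U^V=V^{k\gamma}\Lambda U^V$. Since $\Xi_\Lambda$ annihilates $(\Lambda-\A)U^V$, we get
$$\Xi_\Lambda\bigl(-(\tau U^V)'\bigr)=\Lambda\,\frac{V^{k\gamma}-1}{V-1}\,\Xi_\Lambda(U^V).$$
Let $V\to1$, and use \eqref{eq:res} together with $\Pi'(\Lambda)=-\Xi_\Lambda(e_\Lambda)$. We find that $G$ has a simple pole at $0$, with residue $k\gamma\Lambda M_0>0$.

\step{Third step: high frequencies.}
Let $z=s+\Lambda$ and $w=(z-\A)^{-1}(-(\tau U)')$. For $\varphi=x^\theta$ with $0\le\theta\le2\gamma$, we have
$$z\la\varphi,w\ra=\la\A^*\varphi,w\ra+\la\tau\varphi',U\ra,\qquad\A^*x^\theta=\theta x^{\theta+\alpha}+(c_\theta-1)x^{\theta+\gamma},\qquad c_\theta=\frac2{1+\theta}.$$
Apply this to $1$, to $\A^*1=x^\gamma$, and to $\A^*x^\gamma$. Recall that $w\to0$ in $Y$ as $|s|\to\infty$ with $\re s\ge0$. With $q=\gamma+\alpha$, we obtain
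$$G(s)=\frac{\gamma M_q}{z^2}+\frac{\gamma qM_{q+\alpha}+2\gamma(c_\gamma-1)M_{q+\gamma}}{z^3}+o(|z|^{-3}).$$
The moments of $U$ satisfy
\begin{equation}\label{eq:M}
\Lambda M_\theta=\theta M_{\theta+\alpha}+(c_\theta-1)M_{\theta+\gamma}.
\end{equation}
Expanding in powers of $1/s$ and using \eqref{eq:M} with $\theta=q$ gives
\begin{equation}\label{eq:hf}
G(s)=\frac{\gamma M_q}{s^2}+\frac{\gamma\mathcal B}{s^3}+o(|s|^{-3}),\qquad\mathcal B=\frac{4\alpha\,M_{q+\gamma}}{(1+\gamma)(1+q)}-qM_{q+\alpha}.
\end{equation}

We claim that $\mathcal B>0$. Moments are log-convex and $\alpha>0$, so $\Lambda M_\theta/M_{\theta+\alpha}$ is nonincreasing in $\theta$. By \eqref{eq:M},
$$\frac{\Lambda M_\theta}{M_{\theta+\alpha}}-1=(1-\theta)\Bigl(\frac{M_{\theta+\gamma}}{(1+\theta)M_{\theta+\alpha}}-1\Bigr).$$
The left-hand side vanishes at $\theta=1$, so it is nonnegative for $\theta<1$ and nonpositive for $\theta>1$. It follows that $M_{\theta+\gamma}\ge(1+\theta)M_{\theta+\alpha}$ for $\theta\neq1$, and by continuity for all $\theta\ge0$. Hence
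$$\mathcal B\ge\Bigl(\frac{4\alpha}{1+\gamma}-\gamma-\alpha\Bigr)M_{q+\alpha},$$
which is positive by \eqref{as:unif}. In particular $\im G(i\omega)>0$ for large $\omega$.

\step{Fourth step: a crossing of the negative half-axis.}
By \eqref{eq:hf}, $G$ has finitely many zeros $s_j$ in $\re s\ge0$. Counting them with multiplicity, write
$$G(s)=\frac{H(s)}{s(s+1)}\prod_j\frac{s-s_j}{s+1}.$$
The function $H$ has no zero or pole in the closed half-plane, is real on the real axis, and tends to $\gamma M_q>0$ at infinity. So its argument has zero total variation along $i[0,\infty)$.

Follow $\arg G(i\omega)$ from the value $-\pi/2$ at $\omega=0^+$, with the convention that it jumps upward by $\pi$ at each zero on the imaginary axis, counted with multiplicity. By the factorization, it tends to $-\pi(1+n_+)$, where $n_+\geq0$ is the number of zeros with positive real part. Since $\im G(i\omega)>0$ for large $\omega$, the argument is eventually smaller than $-\pi$.

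Let $\omega_0=\inf\{\omega:\arg G(i\omega)<-\pi\}$. There can be no upward jump at $\omega_0$, so $G(i\omega_0)<0$. By analyticity, $\im G(i\omega)$ changes sign at $\omega_0$.

Finally, the transfer function for $\psi=x^p$ converges to the one for $\psi=1$ as $p\to0$, locally uniformly on $i(0,\infty)$. The crossing therefore persists for small $p$. We conclude by Proposition~\ref{pr:hopf} and Remark~\ref{rk:scale}.
\end{proof}

\section{The Prion Equation: Oscillations under the Mass Action Law}\label{sec:prion}

\begin{proof}[Proof of Theorem~\ref{th:prion}]
We apply Proposition~\ref{pr:circle} with $\psi=\tau$, so that $p=\nu$, and with $r=\frac12$. The kernel \eqref{eq:kernel} is then symmetric. The expansion \eqref{eq:J} is valid for every $\nu\ne1$, and gives
$$\re J\xrightarrow[n\to\infty]{}(1-\nu)(2^{1-\nu}-1)>0 .$$
We choose the parameters in the following order.
\begin{enumerate}
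\item Fix $n$ such that $\re J>0$.
\item Fix $a>\I_\nu(\Lambda_*)$ so large that \eqref{eq:inside} holds.
\item Fix $\rho$ so small that $\mathcal C$ crosses the half-line $(-\infty,-a)$ transversally.
\item Fix $\e>0$ so small that $\mathcal C/(1+i\e\omega_*)$ still does.
\end{enumerate}
By \eqref{eq:circle}, for all small $k$ the function $\im G_\e$ changes sign at a point where $G_\e=-1/K_0<-a$. For small $k$ we also have $\la\tau,U\ra<a$. Thus $K_0>0$ and $1-K_0\la\tau,U\ra>0$.

Proposition~\ref{pr:hopf} now gives a periodic solution $(V,u)$ of \eqref{eq:syst} with $K>0$ and $\delta'>0$. The pair $(V,Ku/\e)$ solves \eqref{eq:prion} with $\lambda=1/\e$ and $\delta=\delta'/\e$. The values of $\beta_0$ and $\mu$ are adjusted by Remark~\ref{rk:scale}.
\end{proof}

The exponent $\nu=1$ is again a true exception. In that case $V$ and $M=\la x,u\ra$ solve the classical epidemic system $\dot V=\lambda-\delta V-VM$, $\dot M=(V-\mu)M$. Its nonnegative solutions converge, with $\lim V>0$. Then $W$ and $Q$ converge in \eqref{eq:change}, and Proposition~\ref{pr:linear} shows that $u$ converges for every $\gamma>0$ and every non-lattice kernel.

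\section*{Conclusion and Perspectives}

Convergence to equilibrium is not a general feature of growth-fragmentation equations with a nonlinear drift. Among power laws, it holds for all fragmentation coefficients only when the growth rate is linear, and this is true both for \eqref{eq:main} and for the prion equation. For linear growth, the exact conditions are that the kernel be non-lattice and that $\Psi$ be nondecreasing.

Several questions are left open. We have not studied the stability of the periodic solutions obtained for $\nu\ne1$. When $\nu>1$ and $p\le\max(0,2-\nu)$, the function $f$ given by Theorem~\ref{th:nu} is increasing near the orbit, and Theorem~\ref{th:unif} provides a decreasing $f$ only for $\nu<2$ and small $p$. Finally, for the prion equation with $\nu\neq1$, we do not know whether oscillations can occur with the uniform kernel.

\end{document}
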